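# Robust Platform-Assisted Auctions from Collision-Resistant Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a platform-assisted auction, an untrusted intermediary runs the sale, may inject fake bids, and may collude with a buyer or with the seller. Chung, Wu and Shi constructed a robust, incentive-compatible auction in this model with constant rounds and quasilinear cost. They require regular value distributions, and quasi-polynomial hardness of repeated squaring, DDH and DCR.

We obtain the same incentive and efficiency guarantees for every value distribution, from collision-resistant hashing alone and with no timing assumption. This auction penalizes a buyer who goes offline midway. We then determine what it takes to protect such buyers in constant rounds: given collision-resistant hashing, it is possible if and only if circuit evaluation cannot be parallelized in the worst case. Finally, we show that one-way functions are necessary for a constant-round second-price auction with these incentive guarantees, and sufficient if polynomial cost is acceptable.

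## 1 Introduction

An online platform that runs an auction carries every message and can enter the auction under fake identities. Chung, Wu and Shi [CWS25] formalized this setting for a seller with $k$ identical items. They ask that honest behavior be optimal for each buyer (bIC), for the platform (pIC), and for the platform together with one buyer (1-pbIC). In expectation over the buyers' values, it should also be optimal for the seller (Bayesian sIC) and for the platform together with the seller (Bayesian psIC). Borrowing their term, we call an auction with these five properties a *dream auction*.

Their main theorem gives a constant-round dream auction with quasilinear total cost. It is also *robust*: strategic buyers cannot make it fail when the platform is honest. Robustness is where their strongest assumption enters. If unopened bids are discarded, the platform can commit to many shill bids and open only the profitable ones. They prevent this by forcing bids open with non-malleable timed commitments.

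**What does a robust dream auction really need?** We ask whether timed cryptography, the number-theoretic assumptions, or the regularity of the distribution is necessary.

### Our Results and Contributions

### 1.1 Feasibility Results

None of the three is necessary. Below, $n$ is the number of bidders, $\widetilde O_\lambda$ hides $\mathrm{poly}(\lambda,\log n)$ factors, and $\mathsf{tick}$ is the largest gap in the value domain.

**Theorem 1.1 (Hashing suffices).** *Assume collision-resistant hashing against polynomial-size circuits. For every $k$ and every value distribution, there is a robust six-round dream auction, using no timing assumption, in which:*

- *the platform posts $\widetilde O_\lambda(1)$ bits to the blockchain, once, at the end;*
- *each buyer and the seller use $\widetilde O_\lambda(1)$ computation and communication;*
- *the platform uses $\widetilde O_\lambda(n)$ computation and communication.*

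*The expected revenue is within $k\cdot\mathsf{tick}$ of optimal for regular distributions, and at least half of optimal for all distributions.*

Our robustness is stronger than that of [CWS25]. Besides making honest players accept, it requires the outcome to be that of the auction on all honest bids and some further bids.

The main idea is to read an unopened commitment as $k$ bids of the highest possible value. Any participant could have placed these bids under fake identities, so an attacker gains no new way to disrupt the auction. But a platform-seller coalition that withholds a shill now buys all its own items and earns nothing. To remove regularity, we let the reserve grow with the number of bids, and prove that no vector of shill bids beats the best single reserve.

This default uses the model's premise that payments are enforced, and it is harsh on a buyer who merely loses its connection. Timed commitments protect such a buyer. We call an auction *dropout-safe* if going silent never gives an otherwise honest buyer negative utility.

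**Theorem 1.2 (Dropout safety).** *Assume in addition that circuit evaluation is not parallelizable in the worst case (Assumption 2.3). Then, in the timed model, Theorem 1.1 holds with a dropout-safe auction of nine rounds.*

DDH implies collision-resistant hashing, and the repeated squaring assumption implies Assumption 2.3. So the hypotheses of both theorems follow from those of [CWS25]. Our setup string consists of a hash key and uniformly random bits. The protocols also have two non-uniform public parameters: a table of reserves (Section 2) and a superpolynomial cap on the number of identities (Section 5.1).

### 1.2 Impossibility Results

**Theorem 1.3 (Informal: necessity).** *Suppose an auction with at most $\log\log\lambda$ rounds realizes the second-price rule with reserve $1/2$ and is Bayesian psIC for uniform values.*

1. *If it is robust and dropout-safe, then it must rely on timing, and Assumption 2.3 holds.*
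2. *If it does not rely on timing, then one-way functions exist.*

Thus, given collision-resistant hashing, the extra assumption in Theorem 1.2 is necessary and sufficient. Without the efficiency requirement, one-way functions are necessary and sufficient for the auction of Theorem 1.1 (Remark 5.8). We do not know whether quasilinear cost can be achieved from one-way functions alone.

### 1.3 Additional Related Work

**Credible auctions.** Bayesian psIC is a form of the credibility of Akbarpour and Li [AL20]. The commit-and-reveal auctions of [FW20, EFW22, CFK23, GZ25] deter withholding with deposits. Among them, [EFW22] handles all distributions for one item, with constant *expected* rounds. These works identify the platform with the seller. We use no deposits, and the platform-seller coalition pays only itself when it withholds a bid.

**Reserves and fake identities.** For one item, the optimal reserve is known to be monotone in the number of bidders [Men21]. Pan et al. [PMSM24] note that growing reserves are Sybil-proof. They also show that non-wasteful truthful lotteries are not, which is an obstacle to ironing. Our factor of two is a threshold argument in the style of [CHMS10].

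**Cryptography.** The skeleton of our protocols comes from [CWS25]: digests, a retrievability test, a succinct argument and one final post. Our commitments follow the simulation-sound approach of [DIO98, MY04], and our puzzles are the weak time-lock puzzles of Bitansky et al. [BGJ+16]. Our lower bound adapts Cleve's use of backup outcomes [Cle86]. For coin flipping, an analogous equivalence with delay functions is due to [BBCE25, BCDG26]. In our setting it is not enough to bias the outcome: the attack must raise revenue.

## 2 Model

**Players.** We use the model of [CWS25]. There are $k\le\mathrm{poly}(\lambda)$ items and polynomially many unit-demand buyers. Values lie in a set $\mathbb U\subset[0,1]$ of $\mathrm{poly}(\lambda)$-bit numbers, scaled so that $0,1\in\mathbb U$. Buyers and the seller communicate with the platform privately, and everyone can use a blockchain. The platform learns of a buyer only through its messages. Identities are $\lambda$-bit strings, and strategic players may use any identities not held by honest players.

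At the end, each honest player accepts an outcome or rejects. An execution is *safe* if all honest players accept.

**Utility.** A buyer gets its value if it obtains an item, minus the payments of all its identities. The seller gets its revenue minus the payments of its own identities. A coalition containing the platform gets $0$ on unsafe executions. On safe executions:

- the platform-seller coalition gets the honest buyers' payments;
- the platform gets the honest buyers' payments minus the seller's revenue;
- a colluding buyer adds its value to the platform's utility if the seller gives up more items than the honest buyers receive.

**Incentive compatibility.** No non-uniform polynomial-time strategy may increase the expected utility of the player or coalition by more than a negligible amount. For bIC, pIC and 1-pbIC this must hold for all values. For Bayesian sIC and psIC, the number of honest buyers is arbitrary, and their values are i.i.d. from a distribution $\mathcal D$.

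**Time.** Rounds are synchronous. Strategic players are rushing: they see the honest messages addressed to them or posted in a round before choosing their own. In the *untimed model* they may do any polynomial computation at any point. In the *timed model* a protocol may limit the length of some rounds, always leaving at least $\lambda$ steps for a rushing reply. As in [CWS25], time means depth: in $\Delta$ steps a player can evaluate a polynomial-size circuit of depth $\Delta$.

**The rule.** A *schedule* is a nondecreasing sequence of reserves $r_1\le r_2\le\cdots$ in $\mathbb U$. It is a public table, of which each player reads one entry. On an ordered list of $n$ bids, the *rule* awards items to the $k$ highest bids that are at least $r_n$, or to all such bids if there are fewer. Ties favor earlier bids. Each winning bid pays the larger of $r_n$ and the highest losing bid, and the seller receives all payments. An auction *realizes* the rule if all-honest executions always produce its outcome.

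**Definition 2.1 (Robustness).** Suppose the platform is honest. Then, except with negligible probability, all honest players accept. Moreover, the outcome is that of the rule on a list consisting of the honest buyers' values and some bids owned by strategic players.

**Definition 2.2 (Dropout safety).** Suppose the platform is honest. A buyer who follows the protocol until some round and is silent afterwards has nonnegative utility, except with negligible probability.

**Assumption 2.3 (Non-parallelizability, cf. [BGJ+16]).** There is $\gamma>0$ with the following property. For every polynomial-size circuit family $\{B_s\}$ of depth at most $s^\gamma$ and all large $s$, the circuit $B_s$ errs on some length-$s$ instance of the circuit value problem. Instances may be padded.

## 3 Impossibility Results

In this section $k=1$, all reserves are $1/2$, and $\mathcal D$ is uniform on $\{1,\dots,2^\lambda\}/2^\lambda$. We consider any auction that realizes the rule and whose all-honest executions with two buyers end within $T$ rounds. It may use a setup string and any amount of broadcast. Logarithms are base two.

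**Proof roadmap.** The platform-seller coalition faces one real buyer and adds one shill. It computes privately what would happen if the real buyer dropped out now. If the shill would still lose, the shill is below the buyer's value and worth keeping. Otherwise the coalition withdraws it. We show that this is profitable in some round.

### 3.1 The Withdrawal Attack

A *stand-in* is a polynomial-size machine that takes a buyer's place after round $\tau$. It receives the buyer's identity, $\tau$, and the buyer's *transcript*: the setup string and all messages that the buyer has sent or received.

Consider buyers $1,2$ with independent values $v_1,v_2\sim\mathcal D$, and write $j=3-i$. Let $X$ be the all-honest execution. For $0<\tau<T$, let $X_i^\tau$ be the execution in which the stand-in replaces $i$ after round $\tau$. Let $X_i^0$ be the execution without $i$, and let $X_i^T=X$. All these executions use the same values and random tapes.

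A buyer is *served* if it accepts the item at a price of at least $1/2$. Let $E_i^\tau$ be the event that $j$ is not served in $X_i^\tau$.

**Lemma 3.1.** *Suppose some stand-in satisfies*
$$\Pr[v_j\ge 1/2,\ v_j>v_i,\ E_i^\tau]\le\beta\qquad\text{for all } i,\tau.\tag{1}$$
*Then, in the untimed model with one honest buyer, some polynomial-size platform-seller strategy gains more than $16^{-2^T}-2\beta-2^{1-\lambda}$.*

*Proof.* For an honest buyer $i$ and $1\le\tau\le T$, the coalition acts as follows.

1. Draw $v_j\sim\mathcal D$. If $v_j<1/2$, behave honestly, without a shill.
2. Otherwise, run the honest protocol through round $\tau-1$, with a shill $j$ of value $v_j$.
3. On seeing $i$'s round-$\tau$ messages, privately complete the execution $X_i^\tau$. This is possible because the coalition knows $i$'s transcript and controls everyone else.
4. If $E_i^\tau$ occurs, continue as in $X$. Otherwise continue as in $X_j^{\tau-1}$.

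Buyer $i$'s round-$\tau$ messages are the same in all three executions, so the strategy is well defined.

Honest behavior earns $\frac12\mathbf 1[v_i\ge\frac12]$. Exclude the tie $v_i=v_j$, and the events in (1) for $X_i^\tau$ and $X_j^{\tau-1}$. Together these have probability at most $2\beta+2^{-\lambda}$. When both values are at least $1/2$, two cases remain.

- If $v_i>v_j$, the coalition earns $v_j$ when $E_i^\tau$ occurs, and at least $1/2$ otherwise.
- If $v_i<v_j$, then $E_i^\tau$ does not occur. The coalition earns at least $1/2$ unless $E_j^{\tau-1}$ occurs.

Revenue is never negative, so outside the excluded events the gain is at least
$$(v_j-\tfrac12)\,\mathbf 1[\tfrac12\le v_j<v_i,\ E_i^\tau]-\tfrac12\,\mathbf 1[\tfrac12\le v_i<v_j,\ E_j^{\tau-1}].\tag{2}$$
On the excluded events, (2) overstates the gain by at most $1$.

Choose $i$ uniformly, and let $H_\tau=\Pr[\frac12\le v_j<v_i,\ E_i^\tau]$. Since the auction realizes the rule, $H_0=0$ and $H_T\ge1/8$. Also $\Pr[0\le v_j-\frac12\le z]\le z+2^{-\lambda}$. Hence the first term of (2) has expectation at least
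$$\int_0^{H_\tau}(H_\tau-z-2^{-\lambda})\,dz\ \ge\ H_\tau^2/2-2^{-\lambda}.$$
Let $\varepsilon$ be the largest expected gain over all $i,\tau$, and put $\eta=2(\varepsilon+2\beta+2^{1-\lambda})$. We have shown that
$$H_{\tau-1}\ge H_\tau^2-\eta.$$
Let $z_\tau=2\cdot16^{-2^{T-\tau}}$, so that $z_T=1/8$ and $z_\tau^2=2z_{\tau-1}$. If $\eta\le z_0$, downward induction gives $H_\tau\ge z_\tau$ for all $\tau$, contradicting $H_0=0$. Hence $\eta>z_0$, which is the claim. ∎

When $T\le\log\log\lambda$, we have $16^{-2^T}\ge\lambda^{-4}$.

### 3.2 psIC + Dropout Safety $\Longrightarrow$ Non-Parallelizability

**Theorem 3.2.** *Let $T\le\log\log\lambda$, and suppose the auction is robust and dropout-safe. Then it is not Bayesian psIC in the untimed model. If it is Bayesian psIC in the timed model, then Assumption 2.3 holds.*

*Proof.* Use the stand-in that stays silent. Suppose $v_j\ge1/2$ and $v_j>v_i$. By robustness, $j$ accepts and the item is sold at a price of at least $1/2$. If a bid owned by $i$ won, it would pay at least $v_j>v_i$, violating dropout safety. So (1) holds with negligible $\beta$, and Lemma 3.1 gives a gain of $\lambda^{-4}-\mathsf{negl}(\lambda)$. This proves the first claim.

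For the second, note that the attack updates its state and computes its messages in each round by a polynomial-size circuit. Each output bit is therefore a circuit value instance of length at most $\lambda^c$, for some constant $c$. Suppose Assumption 2.3 fails. Then for infinitely many $s$, polynomial-size circuits of depth $s^{1/(2c)}$ solve all instances of length $s$. For $\lambda=\lfloor s^{1/c}\rfloor$, each round of the attack can be carried out in depth at most $\sqrt{\lambda+1}\le\lambda$. So the attack meets all deadlines for infinitely many $\lambda$, violating Bayesian psIC. ∎

### 3.3 psIC Without Timing $\Longrightarrow$ One-Way Functions

**Theorem 3.3.** *If $T\le\log\log\lambda$ and the auction is Bayesian psIC in the untimed model, then one-way functions exist. (They are computable with whatever advice the honest players use.)*

*Proof.* Suppose not. By Impagliazzo and Luby [IL89], one can then efficiently sample random preimages of any efficient function of a uniform input, with any inverse-polynomial statistical error, for infinitely many $\lambda$. Apply this to the function that samples $i$, $\tau$ and the execution $X$, and outputs $i$, $\tau$ and $i$'s transcript through round $\tau$.

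The stand-in draws $K=2\lambda^5$ preimages. Each contains a value and a random tape for $i$. It picks one with the lowest value and continues as that buyer.

First suppose the sampling is exact. Given $i$'s transcript, its value and tape are independent of the other players' values and tapes. So, conditioned on the transcript and on the other players' values and tapes, the true pair and the $K$ sampled pairs are i.i.d. The lowest sampled value $v'$ thus exceeds $v_i$ with probability at most $1/(K+1)$.

The resulting execution is a possible all-honest execution with values $v'$ and $v_j$. Hence $j$ is served whenever $v_j\ge1/2$ and $v_j>v_i\ge v'$. With a small enough sampling error, (1) holds with $\beta=\lambda^{-5}$ for infinitely many $\lambda$. Lemma 3.1 then contradicts Bayesian psIC. ∎

## 4 Ideal Auction: Uniform Price with a Growing Reserve

### 4.1 Buyers

**Lemma 4.1.** *Fix $h$ honest bids. No set of additional bids, in any order, gives a buyer of value $v$ more utility than the single bid $v$.*

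*Proof.* Let $\pi$ be the larger of $r_{h+1}$ and the $k$-th highest honest bid (taken as $0$ if $h<k$). The single bid $v$ gives utility $\max(v-\pi,0)$. If any of the buyer's bids wins, the list has at least $h+1$ bids and at most $k-1$ honest bids win. Since the schedule is nondecreasing, the price is then at least $\pi$. ∎

### 4.2 Shill Bids

Let $\mathsf{Rev}_h(r)$ be the rule's expected revenue from $h$ i.i.d. buyers when the reserve is $r$, and let $\mathsf{Rev}_h^*=\max_{r\in\mathbb U}\mathsf{Rev}_h(r)$. For honest bids $\mathbf v$ and shill bids $\mathbf s$, let $f(\mathbf v;\mathbf s)$ be the total honest payment on the list $(\mathbf v,\mathbf s)$. Any other order gives the same price and no more honest winners, so it yields at most $f(\mathbf v;\mathbf s)$.

**Theorem 4.2.** *For every distribution $\mathcal D$:*

1. *for every schedule and every fixed $\mathbf s$, we have $\mathbb E_{\mathbf v\sim\mathcal D^h}f(\mathbf v;\mathbf s)\le\mathsf{Rev}^*_h$;*
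2. *some schedule has $\mathsf{Rev}_h(r_h)=\mathsf{Rev}_h^*$ for all $h$.*

**Fact 4.3.** *Let $\mu$ be a finite signed measure on $[a,b)$ with $\mu([a,c))\le0$ for all $c\in[a,b]$. If $g\ge0$ is continuous, nonincreasing and $|\mu|$-integrable (possibly infinite at $a$), then $\int g\,d\mu\le0$.*

Indeed, $\int g\,d\mu=\int_0^\infty\mu(\{g>z\})\,dz$, and each set $\{g>z\}$ has the form $[a,c)$.

*Proof of Theorem 4.2.*

**Passing to quantiles.** Let $q(\theta)=\Pr[v\ge\theta]$ and $V(u)=\max\{\theta\in\mathbb U:q(\theta)\ge u\}$. For $\theta\in\mathbb U$, we have $V(u)\ge\theta$ iff $u\le q(\theta)$. So we may write $v_i=V(u_i)$ with $u_i$ i.i.d. uniform on $[0,1]$. Denote their order statistics by $u_{(1)}<\dots<u_{(h)}$, and put $u_{(h+1)}=1$.

The revenue curve $R(u)=uV(u)$ is piecewise linear, left-continuous and upper semicontinuous. Thus $R(a)=\nu([0,a))$ for a finite signed measure $\nu$ with $\nu(\{0\})=0$.

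Replace the reserve by $k$ further shills of that value, and keep only the $k$ highest shills, $s_1\le\dots\le s_k$. This preserves the honest payments. Let $\kappa=\min(k,h)$. For $j\le\kappa$, the $j$-th highest honest bid wins iff it is at least $s_j$. If $m\ge1$ honest bids win, the price is the larger of $s_m$ and the highest losing honest bid.

For a nonincreasing vector $\mathbf a\in[0,1]^\kappa$, define
$$\Phi(\mathbf a)=\mathbb E\big[m\cdot V(\min(u_{(m+1)},a_m))\big],\qquad m=\#\{j\le\kappa:u_{(j)}\le a_j\},$$
where the integrand is $0$ if $m=0$. Since $V(q(s))\ge s$, the choice $a_j=q(s_j)$ gives $\mathbb E f\le\Phi(\mathbf a)$.

**A formula for $\Phi$.** View $\Phi$ as the revenue of an auction in which the buyer of rank $j\le\kappa$ wins iff its quantile is at most $a_j$. With the other quantiles fixed, buyer $i$ wins below some threshold $z_i$ and loses above it. When it wins, $z_i=\min(u_{(m+1)},a_m)$. Its expected payment is therefore
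$$z_iV(z_i)=\int\mathbf 1[u<z_i]\,d\nu(u).$$
Let $w_j(u)=h\binom{h-1}{j-1}u^{j-1}(1-u)^{h-j}$. A buyer with quantile $u$ has rank $j$ with probability $w_j(u)/h$. Hence $\sum_i\Pr[u<z_i]=\sum_{j\le\kappa}w_j(u)\mathbf 1[u<a_j]$, and
$$\Phi(\mathbf a)=\sum_{j\le\kappa}\int_{[0,a_j)}w_j\,d\nu.\tag{3}$$
The $j$-th term equals $w_j(a_j)R(a_j)-\int_0^{a_j}w_j'R\,du$. So $\Phi$ is upper semicontinuous and attains its maximum.

**A constant vector is optimal.** Take a maximizer with the fewest distinct coordinates, and suppose it is not constant. Let $A$ and $B$ be consecutive maximal blocks of equal coordinates, with $A$ first, and let their values be $b>a$. Write $w_A=\sum_{j\in A}w_j$, and likewise $w_B$.

Block $B$ can be moved to any $c\in[a,b]$, so $\int_{[a,c)}w_B\,d\nu\le0$. For $j<j'$, the ratio $w_{j'}/w_j$ is a multiple of $(u/(1-u))^{j'-j}$, which is increasing. Hence $w_A/w_B$ is nonincreasing, and Fact 4.3 gives $\int_{[a,b)}w_A\,d\nu\le0$. By (3), lowering block $A$ to $a$ does not decrease $\Phi$. This contradicts the choice of maximizer.

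Write $\Phi_h(a)=\Phi(a,\dots,a)$, and let $\alpha_h$ be its smallest maximizer. The rule with reserve $V(a)$ has at least as many winners as the auction defining $\Phi_h(a)$, at a price at least as high. So $\Phi_h(\alpha_h)\le\mathsf{Rev}_h(V(\alpha_h))$, which proves part 1. The case without shills gives $\mathsf{Rev}_h^*\le\Phi_h(\alpha_h)$, so $r_h=V(\alpha_h)$ is an optimal reserve.

**Monotonicity.** Let $b_l(u)=\Pr[\mathrm{Bin}(h-1,u)=l]$ and $W_h=\sum_{l<k}b_l$. By (3), $\Phi_h(a)=h\int_{[0,a)}W_h\,d\nu$. We have
$$W_{h+1}/W_h=1-u\,b_{k-1}/W_h.$$
This equals $1$ if $h<k$. Otherwise it is nonincreasing, because $b_l/b_{k-1}$ is nonincreasing for each $l<k$.

By optimality, $\int_{[\alpha_h,c)}W_h\,d\nu\le0$ for all $c\ge\alpha_h$. Fact 4.3 gives the same inequalities for $W_{h+1}$. Thus $\Phi_{h+1}(c)\le\Phi_{h+1}(\alpha_h)$ for all $c\ge\alpha_h$. It follows that $\alpha_{h+1}\le\alpha_h$, and so $r_{h+1}\ge r_h$. ∎

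### 4.3 Revenue

Let $\mathsf{OPT}_h$ be the largest expected revenue of any truthful, individually rational auction for $h$ buyers.

**Lemma 4.4.** *Always $\mathsf{Rev}_h^*\ge\mathsf{OPT}_h/2$. If $\mathcal D$ is regular and $r$ is the least value with nonnegative virtual value, then $\mathsf{Rev}_h(r)\ge\mathsf{OPT}_h-k\cdot\mathsf{tick}$.*

*Proof.* For regular $\mathcal D$, it is optimal to allocate as our rule does with reserve $r$ and to charge each winner its least winning value in $\mathbb U$ [Elk07]. That value exceeds our price by at most one tick.

For general $\mathcal D$ and $c\in[0,1]$, let $\psi(c)=\max_{p\in\mathbb U}(p-c)q(p)\ge0$. A posted price is optimal for a single buyer when the item costs the seller $c$ [Mye81]. Applying this to each buyer, with the other values fixed, gives $\mathsf{OPT}_h\le kc+h\psi(c)$.

By continuity, choose $c$ with $kc=h\psi(c)$, and let $p\ge c$ attain $\psi(c)$. For $Y\sim\mathrm{Bin}(h,q(p))$, the quantity $\mathbb E\min(k,Y)$ is at least $k\Pr[Y\ge k]$. It is also at least $\mathbb E[Y\mathbf 1[Y\le k]]\ge hq(p)\Pr[Y<k]$. Therefore
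$$\mathsf{Rev}_h(p)\ge p\,\mathbb E\min(k,Y)\ge kc\Pr[Y\ge k]+h\psi(c)\Pr[Y<k]=kc\ge\mathsf{OPT}_h/2.\qquad∎$$

Call a schedule *admissible* if $\mathsf{Rev}_h(r_h)\ge\mathsf{Rev}_h^*-\mathsf{negl}(\lambda)$ for all $h$. By Theorem 4.2, one always exists. For a regular distribution with negligible tick, the constant schedule of Lemma 4.4 is admissible. This covers the rule of Section 3.

## 5 The Robust Real-World Protocols

We describe two protocols together: $\Pi^{\rm hash}$ for Theorem 1.1, and $\Pi^{\rm delay}$ for Theorem 1.2.

### 5.1 Construction

**Cryptographic building blocks.** Let $\mathsf{Dig}$ denote the root of a Merkle tree. Two valid paths that open the same position differently, for the same length and root, yield a hash collision. Let $\mathsf{RS}(y)$ be the length-$2N$ Reed–Solomon encoding of $y\in\{0,1\}^N$ over $\mathbb F_{2^\lambda}$. Any $N$ of its symbols determine $y$.

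We use Kilian's argument [Kil92] with a quasilinear PCP of knowledge [BCGT13]. Given the hash key, it has three messages and perfect completeness. For a relation checkable in time $S$, the prover takes time $\widetilde O_\lambda(S)$, and each verifier then costs $\widetilde O_\lambda(1)$ on both sides. Its knowledge soundness is as follows [CDG+24]. For each prover, which may choose the statement adaptively, and each $\delta>0$, there is an extractor of size polynomial in $S$, $1/\delta$ and the prover's size. The probability that the verifier accepts but extraction fails is at most $\delta+2^{-\lambda}$, plus the success probability of a collision finder of similar size.

The next two lemmas are proved in Appendix A. Recall that collision-resistant hashing implies one-way functions.

**Lemma 5.1 (Commitments).** *If one-way functions exist, there is a non-interactive commitment scheme, indexed by identities and using a uniform string $\mathsf{crs}$, with the following properties.*

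1. *Except with negligible probability over $\mathsf{crs}$, every commitment is binding, meaning that it has valid openings to at most one message.*
2. *Given distinct identities, a simulator can produce $\mathsf{crs}$ and a commitment for each identity, and later open them to any messages. The result is indistinguishable from a real $\mathsf{crs}$ with real commitments and openings.*
3. *Given one such simulation, with its openings, a polynomial-size circuit outputs a non-binding commitment under a new identity with only negligible probability.*

*Messages are committed and verified bit by bit. The simulator prepares both openings of every bit in advance.*

**Lemma 5.2 (Puzzles, after [BGJ+16]).** *Assume one-way functions and Assumption 2.3. For each polynomial $\Delta'$, there are polynomial-time algorithms $\mathsf{Puz}$ and $\mathsf{Solve}$, the latter deterministic, with $\mathsf{Solve}(\mathsf{Puz}(v))=v$. Polynomial-size circuits of depth $\Delta'$ cannot distinguish $\mathsf{Puz}(v)$ from $\mathsf{Puz}(0)$.*

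**A cap on identities.** A cheating platform might claim an exponentially long list of bids, from which we could not extract. We exclude this with a cap $M$, obtained by a standard diagonalization (cf. [Bel02]).

For each integer $c$, there is $\lambda_c$ beyond which circuits of size $\lambda^c$ have advantage at most $\lambda^{-c}$ against the hash, the commitments and the puzzles (if used). Let $c(\lambda)\to\infty$ be the largest $c\le\log\lambda$ with $\lambda_c\le\lambda$, and set $M=\lceil\lambda^{\sqrt{c(\lambda)}}\rceil$. Call circuits of size $M^{O(1)}$ *feasible*. Feasible circuits have negligible advantage against these primitives, subject to the depth bound for puzzles. We use the extractor with $\delta=1/M$.

Since $M$ is superpolynomial, polynomial-time players cannot submit $M$ bids when $\lambda$ is large. If the primitives are quasi-polynomially secure, the explicit choice $M=\lambda^{\log\lambda}$ works.

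**The protocols.** The setup publishes a hash key and $\mathsf{crs}$. Before the auction, buyer $i$ sets $m_i=v_i$ in $\Pi^{\rm hash}$, or $m_i\leftarrow\mathsf{Puz}(v_i)$ in $\Pi^{\rm delay}$. A buyer or the seller rejects if an expected message is missing or a check fails.

> **(a) Commit.** Buyer $i$ sends its identity $\mathit{id}_i$ and a commitment $c_i$ to $m_i$.
>
> **(b) Digest.** The platform forms the list $L$ of well-formed pairs, one per identity, of length $N$. It sends each buyer $N$, $d_1=\mathsf{Dig}(L)$, the buyer's position, and a Merkle path for its pair. The buyer checks the path and that $N\le M$.
>
> **(c) Open.** Each buyer opens its commitment. The platform sets $y_j=1$ if position $j$ was validly opened, and $y_j=0$ otherwise.
>
> **(d) Fix the participants ($\Pi^{\rm delay}$ only, three rounds).** The platform sends $d_2=\mathsf{Dig}(\mathsf{RS}(y))$ to each buyer. The buyer sends $\lambda$ independent uniform positions in $[2N]$. The platform opens them with Merkle paths. In $\Pi^{\rm hash}$, set $d_2=\bot$.
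>
> **(e) Compute.** Each position with $y_j=1$ contributes one bid, in order of position. The bid is the opened message in $\Pi^{\rm hash}$, and $\mathsf{Solve}$ of that message in $\Pi^{\rm delay}$. Strings outside $\mathbb U$ are read as $0$.
>
> In $\Pi^{\rm hash}$ only, if some $y_j=0$, the first such position contributes $k$ bids of value $1$, placed at the front.
>
> The platform applies the rule to the resulting $n$ bids with reserve $r=r_n$. Let $p$ be the price, $x_j$ the number of items won by position $j$, and $t=\sum_jx_j$. Let $d_3=\mathsf{Dig}((y_j,x_j)_{j\le N})$.
>
> **(f) Prove (three rounds).** The platform sends $\mathsf{stmt}=(N,d_1,d_2,d_3,n,r,p,t)$ to each buyer and the seller, and proves to each that it knows a witness. It also opens position $j$ of $d_3$ to the buyer in that position. Along with its last message, it posts $\mathsf{stmt}$.
>
> **(g) Accept.** Everyone checks the argument, that $N\le M$ and $r=r_n$, and that the platform's first post agrees with everything received earlier. A buyer $i$ in position $j$ checks its path, that $y_j=1$, that $x_j\in\{0,1\}$, and that $0\le x_jp\le v_i$. It receives $x_j$ items and pays $x_jp$. The seller checks that $0\le t\le k$ and $p\in[0,1]$, gives up $t$ items, and receives $tp$.

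**NP language.** A witness for $\mathsf{stmt}$ consists of a list $L$ of $N$ pairs with distinct identities, a vector $y$, and a valid opening for each position with $y_j=1$. Computing the digests and Step (e) from these data, with reserve $r$, must reproduce $\mathsf{stmt}$.

**Parameter choices.** Only $\Pi^{\rm delay}$ has time limits: the four rounds of (c) and (d) last $\Delta$ steps each. The honest work in these rounds is bitwise verification, encoding and hashing. Its depth is polynomial in $\lambda$ and in the logarithms of $N$ and of the message length. So we can fix a polynomial $\Delta$ before choosing the puzzles. We then apply Lemma 5.2 with $\Delta'=4\Delta+\lambda^{c_0}$, where $c_0$ is the constant in the proof of Claim 5.7.

**Asymptotic efficiency.** The protocols have six and nine rounds. The relation can be checked in time $\widetilde O_\lambda(N)$, storing the $k$ default bids as one bid with a multiplicity. The platform computes one PCP and uses it for all verifiers. This gives the costs in Theorem 1.1.

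**Theorem 5.3.** *Fix any distribution and any admissible schedule. Given collision-resistant hashing, $\Pi^{\rm hash}$ is a robust dream auction in the untimed model. Given also Assumption 2.3, $\Pi^{\rm delay}$ is a robust, dropout-safe dream auction in the timed model. Both realize the rule.*

Together with Theorem 4.2 and Lemma 4.4, this yields Theorems 1.1 and 1.2. The rest of the section proves it.

### 5.2 Proofs: When the Platform is Honest

Every honest buyer appears in $L$, has $y_j=1$, and contributes exactly its value. All its checks pass whatever the others do, and so do an honest seller's. Every remaining bid, including any default bid, belongs to a strategic player. So both protocols realize the rule and are robust. Lemma 4.1 then gives bIC.

In $\Pi^{\rm delay}$, a buyer who goes silent contributes either its true value or no bid. This gives dropout safety.

A strategic seller's utility is the sum of the honest buyers' payments. Its strategy is thus a platform-seller strategy with the same utility, so Bayesian sIC will follow from Bayesian psIC.

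### 5.3 Proofs: When the Platform is Strategic

Run the extractor on the argument given to one fixed honest player, treating all other players as part of the prover. Call an execution *faithful* if:

- it is safe, and the extractor outputs a valid witness for the posted statement;
- at the position $j$ of each honest buyer $i$, the witness has $L_j=(\mathit{id}_i,c_i)$, $y_j=1$, the message $m_i$, and the $x_j$ that $i$ accepted.

**Claim 5.4.** *An execution is safe but not faithful with negligible probability.*

*Proof.* In a safe execution all honest players hold the same statement, with $N\le M$. The extractor is feasible and fails with negligible probability. If the witness disagrees with an honest buyer about $L_j$, $y_j$ or $x_j$, that buyer's Merkle paths yield a collision. The message is $m_i$ by Lemma 5.1(1). ∎

**pIC and 1-pbIC.** Here the seller is honest. In a faithful execution, let $x^*$ be the number of items won by non-honest positions. The honest buyers pay $(t-x^*)p$ and the seller receives $tp$. So the platform alone gets $-x^*p\le0$. With a buyer of value $v$, the coalition gets $v\mathbf 1[x^*\ge1]-x^*p$. By Lemma 4.1, this is at most its honest utility. Utilities are polynomially bounded, so Claim 5.4 completes the proof.

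**Bayesian psIC.** Fix a strategy and $h\ge1$ honest buyers, and extract from the argument given to buyer 1. The coalition's utility lies in $[0,h]$. Since the schedule is admissible, it suffices to bound its expectation by $\mathsf{Rev}_h^*+\mathsf{negl}(\lambda)$. In the reductions below, values can be fixed by averaging, so $\mathcal D$ need not be efficiently samplable.

**Experiment $\mathsf{Hyb}$.** Simulate $\mathsf{crs}$ and the honest commitments, and open them to the messages $m_i$ in Step (c). Utility, safety and faithfulness are feasibly computable. So by Lemma 5.1(2), the expected utility changes negligibly and Claim 5.4 still holds.

Call an execution of $\mathsf{Hyb}$ *good* if it is faithful and every non-honest entry of the extracted list is binding. In a faithful execution these entries have new identities, because identities are distinct and all honest pairs are present. By Lemma 5.1(3), an execution is safe but not good with negligible probability.

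Let $\omega$ be the entire state after Step (b), including the coalition's coins and the simulator's state. In $\mathsf{Hyb}$, **$\omega$ is independent of the honest values**. A *continuation* of $\omega$ draws the values and messages, finishes the execution, and runs the extractor. Let $L^*(\omega)$ be the most likely extracted list among good continuations, or the empty list if there are none.

**Claim 5.5.** *An execution is good with $L\ne L^*(\omega)$ with negligible probability.*

*Proof.* Given $\omega$, let $P_L$ be the probability of a good continuation with list $L$. Put $P=\sum_LP_L$ and $e(\omega)=P-P_{L^*}$. Two independent continuations are both good, with different lists, with probability
$$\sum_LP_L(P-P_L)\ge P\,e(\omega)\ge e(\omega)^2.$$
Both lists have the length and root that buyer 1 received in Step (b), so they yield a collision. This experiment is feasible. Hence $\mathbb E[e(\omega)^2]$ is negligible, and so is $\mathbb E[e(\omega)]$. ∎

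Each non-honest entry $j$ of $L^*$ opens to at most one message. Let $b_j^*$ be the bid that Step (e) derives from that message, or $0$ if there is none. The vector $\mathbf b^*$ is a function of $\omega$ alone. We never need to compute it efficiently.

**Completing the proof for $\Pi^{\rm hash}$.** Consider a good execution with $L=L^*$. If some $y_j=0$, the default bids take all $k$ items and the honest buyers pay nothing. Otherwise the shill bids are exactly $\mathbf b^*$. In both cases the utility is at most $f(\mathbf v;\mathbf b^*)$. Since $\mathbf b^*$ is independent of $\mathbf v$, Theorem 4.2 bounds the expected utility by $\mathsf{Rev}_h^*+\mathsf{negl}(\lambda)$.

**Completing the proof for $\Pi^{\rm delay}$.** Now the shill bids form the subvector $\mathbf b^*|_y$ selected by $y$, and the coalition chooses $y$ after seeing the honest puzzles. We show that $y$ can be recovered in less depth than the puzzles require.

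Define a decoder as follows. From the state just after $d_2$ is sent, run $2\lambda MN$ copies of the rest of Step (d) in parallel, with fresh challenges. Collect the symbols that are validly opened to buyer 1 in time. If $N$ positions are collected, interpolate to get $\hat y\in\{0,1\}^N$. If anything fails, or if $N>M$, set $\hat y=0$.

**Claim 5.6.** *An execution is good with $\hat y\ne y$ with negligible probability.*

*Proof.* Given the state, let $\rho$ be the probability that buyer 1's challenge is answered validly and in time. If $\rho<1/M$, the actual execution is safe with probability less than $1/M$.

Otherwise, examine the copies one at a time. While fewer than $N$ of the $2N$ positions are known, each copy supplies a new one with probability at least $\rho-2^{-\lambda}\ge1/(2M)$. Splitting the copies into $N$ groups of $2\lambda M$ shows that $N$ positions are collected except with probability $Ne^{-\lambda}$. In a good execution $d_2=\mathsf{Dig}(\mathsf{RS}(y))$, so a collected symbol that disagrees with $\mathsf{RS}(y)$ yields a collision. ∎

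The expected utility is therefore at most $\mathbb E f(\mathbf v;\mathbf b^*|_{\hat y})+\mathsf{negl}(\lambda)$.

**Claim 5.7.** *Replacing every honest puzzle by a fresh $\mathsf{Puz}(0)$ changes $\mathbb E f(\mathbf v;\mathbf b^*|_{\hat y})$ negligibly.*

*Proof.* Fix $\omega$, $\mathbf v$ and the decoder's coins so as to maximize the change. Hardwire them, together with $\mathbf b^*$ and the first $M$ reserves. Then $f(\mathbf v;\mathbf b^*|_{\hat y})$ is computed from the honest puzzles by a feasible circuit with three stages.

1. Select the prepared opening for each puzzle bit. This takes constant depth.
2. Run the coalition through Steps (c) and (d), in all copies at once. This takes depth $4\Delta$.
3. Check the Merkle paths, collect symbols, apply Lagrange interpolation, and evaluate $f$ by sorting.

The last stage consists of $\mathrm{polylog}(M)$ layers of hash evaluations, field operations and arithmetic on values. Append a comparison of $f/h$ with a uniform threshold, which turns a change in expectation into a distinguishing advantage. For large $\lambda$, the total depth is at most $4\Delta+\lambda^{c_0}=\Delta'$. Here $c_0$ depends on the hash function and the bit length of values, but not on the strategy or the puzzles.

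Now replace the $h$ puzzles one at a time, fixing the others and the threshold by averaging. Each step has negligible effect by Lemma 5.2 and the choice of $M$. ∎

After the replacement, $\mathbf b^*|_{\hat y}$ is independent of $\mathbf v$. Theorem 4.2 bounds the expectation by $\mathsf{Rev}_h^*$, which completes the proof of Theorem 5.3. ∎

**Remark 5.8 (One-way functions suffice at polynomial cost).** In $\Pi^{\rm hash}$, let $\mathsf{Dig}$ be the identity function, and replace the argument by sending the witness. There are then no collisions, and extraction is trivial. The same proof gives a robust constant-round dream auction from one-way functions, matching Theorem 3.3.

## Appendix A: Cryptographic Building Blocks

Both constructions follow known techniques. We prove them in the exact form used above.

### A.1 Proof of Lemma 5.1

One-way functions give a pseudorandom generator $G:\{0,1\}^\lambda\to\{0,1\}^{3\lambda}$ and a pseudorandom function $F$ with $\lambda$-bit keys, inputs and outputs. Naor's commitment [Nao91] to a bit $b$ is $G(z)\oplus b\sigma$ for a random seed $z$. It is pseudorandom, and it is perfectly binding for all but a $2^{-\lambda}$ fraction of strings $\sigma\in\{0,1\}^{3\lambda}$.

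**Construction.** Let $\mathsf{crs}=(\sigma,C)$, with $C$ uniform in $\{0,1\}^{3\lambda^2}$. A committer with identity $\mathit{id}$ includes a uniform $w\in\{0,1\}^\lambda$ in its commitment. Let $\Gamma$ be the graph obtained by a witness-preserving reduction to Hamiltonicity from the statement

> $C$ is a bitwise Naor commitment to a key $K$ with $F_K(\mathit{id})=w$.

Each message bit is committed as in [FS89], by Naor commitments to the entries of a matrix.

- For $0$, use the adjacency matrix of a random permutation of $\Gamma$. The opening reveals the permutation and all entries.
- For $1$, use the all-ones matrix. The opening reveals ones along a random Hamiltonian cycle.

If $\sigma$ is binding and $\Gamma$ is not Hamiltonian, no bit can be opened both ways. A uniform $C$ is a commitment to some key with probability at most $2^{\lambda(\lambda+1)-3\lambda^2}$. This proves (1).

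**Simulation.** The simulator picks $K$, makes $C$ a commitment to $K$, and uses $w=F_K(\mathit{id})$ for each given identity. It then knows a Hamiltonian cycle in each graph. It commits to every bit as for $0$, and can open to $1$ along the permuted cycle, which is uniformly distributed.

We pass from the simulation to the real experiment in three steps.

1. Commit to the message bits honestly. Only unopened matrix entries change.
2. Make $C$ uniform. Its opening is no longer used.
3. Replace $F_K$ by a random function.

The first two steps are indistinguishable even given $K$. The third is indistinguishable even given oracle access to the function. This proves (2).

For (3), suppose $\sigma$ is binding. Then $C$ determines $K$, so a non-binding commitment under identity $\mathit{id}$ must have $w=F_K(\mathit{id})$. Whether the circuit outputs such a $w$ for a new identity can be tested with oracle access to the function. The probability of this event therefore changes negligibly across the three steps. After the last step, it is $2^{-\lambda}$ per attempt. ∎

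### A.2 Proof of Lemma 5.2

One-way functions give Yao's garbling scheme with perfect correctness (see [BHR12]). A garbled circuit has two labels for each input bit. Together with the labels for an input $x$, it can be evaluated, and it can be simulated from the circuit and its output on $x$.

Choose $s=\lambda^c$ with $s^\gamma\ge\Delta'+\lambda$. Let $U$ be a polynomial-size circuit that solves circuit value instances of length $s$, and fix instances $x_0,x_1$ with $U(x_b)=b$. The puzzle for a bit $b$ is a garbling of $U$ with the labels for $x_b$. It is solved by evaluation, with output $0$ on malformed input. Longer values are locked bit by bit, so by a hybrid argument it suffices to treat one bit.

Suppose a polynomial-size circuit $B$ of depth $\Delta'$ distinguishes the two puzzles with advantage $\varepsilon=1/\mathrm{poly}(\lambda)$ for infinitely many $\lambda$. Take such a $\lambda$ large. By the security of garbling, for every $x$, the probability that $B$ accepts a garbling with the labels for $x$ is within $\varepsilon/4$ of the probability that it accepts a puzzle for $U(x)$.

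Run $B$ on $O(s/\varepsilon^2)$ independent garblings, and compare the number of acceptances with a threshold. This computes $U(x)$ with error less than $2^{-s}$. So some fixed choice of garblings works for every $x$. With these hardwired, selecting the labels for $x$ takes constant depth. We obtain a polynomial-size circuit of depth $\Delta'+O(\log\lambda)\le s^\gamma$ that solves all instances of length $s$, for infinitely many $s$. This contradicts Assumption 2.3. ∎
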